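# The Computational Resolution Limit in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Super-resolution seeks $n$ point sources in $\mathbb R^k$ from noisy values of their Fourier transform on a ball. On the line, the separation needed for this task is known up to a constant factor. For $k\ge2$, the known upper and lower bounds differ by a factor that grows with $n$, and exponentially with $k$. We determine the resolution limits for number detection and support recovery up to absolute constants. Each is the one-dimensional limit multiplied by the effective dimension
$$\min\Big\{k,\ 1+\frac{\log n}{\log(2+\log \mathrm{SNR}/\log n)}\Big\}.$$
This holds above a constant SNR when $k\le\log n$, and in every dimension when the SNR is at least quasi-polynomial in $n$. It proves the conjecture of Liu and Zhang that the optimal constants do not depend on $n$. It also shows that the dimension stops mattering once $\log\mathrm{SNR}$ is a power of $n$. The main tool is an Ingham-type inequality whose bandwidth does not depend on the dimension.

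**Keywords**: Super-resolution, resolution limit, Ingham inequality, phase transition.

## 1 Introduction

We study how close point sources can be before noisy low-frequency data cease to determine their number and positions. Let $\mu=\sum_{j=1}^n a_j\delta_{y_j}$, where $n\ge2$, the $y_j\in\mathbb R^k$ are distinct, and $a_j\in\mathbb C\setminus\{0\}$. Write
$$m_{\min}=\min_j|a_j|,\qquad d_{\min}=\min_{p\ne j}|y_p-y_j|,$$
with $|\cdot|$ the Euclidean norm. The measurement is
$$\mathbf Y(\omega)=\mathcal F\mu(\omega)+\mathbf W(\omega)=\sum_{j=1}^n a_je^{i\omega\cdot y_j}+\mathbf W(\omega),\qquad |\omega|\le\Omega, \tag{1.1}$$
where the noise is deterministic and $|\mathbf W(\omega)|<\sigma$. We set
$$\varepsilon=\frac{\sigma}{m_{\min}}=\frac1{\mathrm{SNR}},\qquad L=\log\frac1\varepsilon .$$
Logarithms are natural. The letters $C,c$ denote positive absolute constants, which may change between occurrences.

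### 1.1 Literature review

The role of sparsity and noise below the Rayleigh length was identified by Donoho [1]. Sharp error exponents were obtained on a grid in [2] and off the grid in [3]. Liu and Zhang [4] introduced the computational resolution limits $\mathcal D_{num}$ and $\mathcal D_{supp}$. They proved that on the line these are of order $\Omega^{-1}\varepsilon^{1/(2n-2)}$ and $\Omega^{-1}\varepsilon^{1/(2n-1)}$.

In higher dimensions the same exponents persist [5], but the factor in front of them has remained unknown. For number detection, the lower bound in [5] has an absolute constant, while the upper bound has the factor
$$4.4\pi e\,(\pi/2)^{k-1}\big(n(n-1)/\pi\big)^{1+\frac12+\dots+\frac1{k-1}} .$$
Remarks 2.1 and 2.2 of [5] conjecture that the optimal factors are independent of $n$. The conjecture is repeated for positive sources in [6].

Liu and Ammari obtained a factor of order $n$ in the plane [7] and solved the case $n=2$ [8]. The best general bound we know is due to Huang, Li and Liu [9]. Their factor for number detection is $4\sqrt2\,\pi n(3/\sqrt5)^k$, for frequencies in a cube and $\ell^1$ separation.

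Related estimates for multivariate Vandermonde matrices appear in [10, 11, 12], in terms of the geometry of the nodes. Ingham-type inequalities [13, 14] give stability for any number of sources when $\Omega d_{\min}\ge Ck$. Batenkov and Goldman [15] applied Turán's inequality to clustered nodes in one dimension. A dependence on $\min\{k,\log n\}$ at polynomial accuracy is familiar from the learning of Gaussian mixtures [16].

### 1.2 Main contribution

Define the *effective dimension*
$$\kappa=\min\Big\{k,\ 1+\frac{\log n}{\log\rho}\Big\},\qquad \rho=2+\frac{L}{\log n}. \tag{1.2}$$
For an absolute constant $C_0$, consider the condition
$$L\ge C_0,\quad\text{and, if } k>\log n,\quad L\ge C_0\min\{k,\log^{10}n\}. \tag{H}$$
Under (H) we prove
$$\frac{c\kappa}{\Omega}\varepsilon^{\frac1{2n-2}}\le\mathcal D_{num}\le\frac{C\kappa}{\Omega}\varepsilon^{\frac1{2n-2}},\qquad \frac{c\kappa}{\Omega}\varepsilon^{\frac1{2n-1}}\le\mathcal D_{supp}\le\frac{C\kappa}{\Omega}\varepsilon^{\frac1{2n-1}}. \tag{1.3}$$
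If only $L\ge C_0$ is assumed, the upper bounds hold with $k$ in place of $\kappa$. This proves the conjectures in [5, 6] whenever the SNR exceeds an absolute constant.

The factor $k$ could be obtained by combining the inequalities of Ingham and Turán. The main work is to replace $k$ by $\kappa$. For this we prove that any $N\ge2$ points with mutual distances at least $1$, in any dimension, satisfy
$$\sup_{|\omega|\le Cs}\Big|\sum_{j=1}^N a_je^{i\omega\cdot y_j}\Big|\ \ge\ \exp\big(-CN^{1/s}\log^9N\big)\max_j|a_j|\qquad\text{for every } s\ge1. \tag{1.4}$$
The construction in Section 4.2 shows that, for fixed $s$, the power $N^{1/s}$ is optimal up to replacing $s$ by a constant multiple.

### 1.3 Organization of the paper

The resolution estimates are stated in Section 2. Section 3 develops the interpolation theory behind them, including (1.4), and Section 4 derives the estimates. Section 5 treats a thresholding algorithm and the phase transition. Open questions are listed in Section 6, and elementary inequalities are collected in the appendix.

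## 2 Main results

We use the notions of [4, 5]. Let $B_r$ be the closed ball of radius $r$ about the origin, and let $\|\nu\|_\Omega=\sup_{B_\Omega}|\mathcal F\nu|$.

**Definition 2.1.** A discrete measure $\hat\mu$ is *$\sigma$-admissible* for $\mathbf Y$ if $|\mathcal F\hat\mu-\mathbf Y|<\sigma$ on $B_\Omega$.

**Definition 2.2.** Fix $k,n,\Omega,\sigma,m_{\min}$. The limit $\mathcal D_{num}$ is the infimum of all $D$ with the following property: whenever $d_{\min}\ge D$ in (1.1), every $\sigma$-admissible measure has at least $n$ supports.

Put $\kappa^+=\kappa$ if (H) holds, and $\kappa^+=k$ otherwise.

**Theorem 2.1.** *Suppose that $L\ge C_0$ and*
$$d_{\min}\ge\frac{C\kappa^+}{\Omega}\,\varepsilon^{\frac1{2n-2}}. \tag{2.1}$$
*Then every $\sigma$-admissible measure for $\mathbf Y$ has at least $n$ supports.*

The matching lower bound needs no assumption on $L$.

**Proposition 2.1.** *Let $0<\sigma<m_{\min}$. There are positive measures $\mu$ and $\hat\mu$ in $B_{(n-1)\pi/(2\Omega)}$, with $n$ and $n-1$ supports, such that $\|\mu-\hat\mu\|_\Omega<\sigma$. The smallest amplitude of $\mu$ is $m_{\min}$, and its separation is at least $c\kappa\Omega^{-1}\varepsilon^{1/(2n-2)}$.*

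We turn to the supports.

**Definition 2.3.** A measure with $n$ supports is *within the $\delta$-neighborhood* of $\mu$ if its supports can be ordered so that $|\hat y_j-y_j|<\delta$ for all $j$. The limit $\mathcal D_{supp}$ is the infimum of all $D$ with the following property: whenever $d_{\min}\ge D$, every $\sigma$-admissible measure with $n$ supports is within the $\frac{d_{\min}}2$-neighborhood of $\mu$.

Let $\mathrm{SRF}=\pi/(\Omega d_{\min})$.

**Theorem 2.2.** *Suppose that $L\ge C_0$ and*
$$d_{\min}\ge\frac{C\kappa^+}{\Omega}\,\varepsilon^{\frac1{2n-1}}. \tag{2.2}$$
*Then every $\sigma$-admissible measure with $n$ supports is within the $\frac{d_{\min}}2$-neighborhood of $\mu$. After reordering,*
$$|\hat y_j-y_j|\le\frac{C^n}{\Omega}\max\{1,\mathrm{SRF}\}^{2n-2}\,\varepsilon . \tag{2.3}$$

**Proposition 2.2.** *Let $0<\sigma<m_{\min}$. There are positive measures $\mu$ and $\hat\mu$ in $B_{(n-1)\pi/(2\Omega)}$, each with $n$ supports, such that $\|\mu-\hat\mu\|_\Omega<\sigma$. The smallest amplitude of $\mu$ is $m_{\min}$, its separation satisfies $d_{\min}\ge c\kappa\Omega^{-1}\varepsilon^{1/(2n-1)}$, and some support of $\hat\mu$ is at distance at least $d_{\min}/2$ from every support of $\mu$.*

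Taking $\mathbf W=0$ in the two propositions gives the lower bounds in (1.3).

**Remark 2.1.** The theorems assume neither clustering nor positivity, while the examples are positive and lie in the ball used in [5]. Hence (1.3) holds with or without either restriction.

**Remark 2.2.** Some lower bound on the SNR is necessary. If $\sigma>m_{\min}/2$, the noise can hide the weakest source at any separation.

## 3 Interpolation theory in band-limited spaces

### 3.1 Notation and preliminaries

Let $\mathcal A_\Omega$ consist of the functions $f(y)=\int_{B_\Omega}e^{i\omega\cdot y}d\varrho(\omega)$, where $\varrho$ is a complex measure. The norm $\|f\|$ is the total variation of $\varrho$. Under multiplication, bandwidths add and norms are submultiplicative. Moreover,
$$\Big|\int f\,d\nu\Big|\le\|f\|\,\|\nu\|_\Omega\qquad(f\in\mathcal A_\Omega). \tag{3.1}$$
We write $\|\nu\|_{2,\Omega}^2$ for the mean of $|\mathcal F\nu|^2$ over $B_\Omega$. Both $\|\nu\|_\Omega$ and $\|\nu\|_{2,\Omega}$ are translation invariant.

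Let $\mathcal B_\tau$ consist of the entire functions that are bounded on $\mathbb R^k$ and are $O\big((1+|\zeta|)^Je^{\tau|\operatorname{Im}\zeta|}\big)$ for some $J$. By the Paley–Wiener–Schwartz theorem, their spectrum lies in $B_\tau$. By Bernstein's inequality, a derivative of order $j$ of $H\in\mathcal B_\tau$ in unit directions is bounded by $\tau^j\sup|H|$. Such suprema are taken over $\mathbb R^k$. We put $\operatorname{sinc}t=(\sin t)/t$, and we use the volume bound $|B_1|\le(2\pi e/k)^{k/2}$.

A set is *$d$-separated* if its mutual distances are at least $d$. An *interpolation map* for $\mathcal Y=\{y_1,\dots,y_N\}$ is a linear map $b\mapsto f_b$ from $(\mathbb C^N,\|\cdot\|_2)$ to $\mathcal A_\Omega$ with $f_b(y_j)=b_j$. We write $\Gamma(\mathcal Y,\Omega)$ for the infimum of the norms of such maps.

**Lemma 3.1** (Turán–Nazarov [17]). *Let $p(t)=\sum_{j=1}^Nc_je^{i\lambda_jt}$ with real $\lambda_j$. If $E$ is a subset of positive measure of an interval $J$, then*
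$$\sup_J|p|\le(C|J|/|E|)^{N-1}\sup_E|p|.$$

The next lemma is Ingham's classical argument [13, 14].

**Lemma 3.2.** *Let $\mathcal Y$ be $d$-separated and $\Omega d\ge5k$. Then $\Gamma(\mathcal Y,\Omega)\le\sqrt2$. Also, every measure $\nu$ on $\mathcal Y$ with amplitudes $a$ satisfies $\|\nu\|_{2,\Omega}^2\ge\frac12 7^{-k}\|a\|_2^2$.*

*Proof.* Let $r=5k/(2\Omega)\le d/2$. Let $g$ be the multiple of $(r^2-|y|^2)_+$ with $\|g\|_2=1$. Then $\|\nabla g\|_2^2=k(k+4)/(2r^2)\le\frac25\Omega^2$.

Put $d\varpi=(2\pi)^{-k}|\mathcal Fg|^2d\omega$, a probability measure. The translates $g(\cdot-y_j)$ do not overlap, so
$$\int|\mathcal F\nu|^2d\varpi=\|a\|_2^2,\qquad\int|\omega|^2|\mathcal F\nu|^2d\varpi\le\tfrac25\Omega^2\|a\|_2^2 .$$
Hence the Gram matrix $G=\big(\int_{B_\Omega}e^{i\omega\cdot(y_j-y_l)}d\varpi\big)$ satisfies $G\succeq\frac12$. With $\beta=G^{-1}b$, the function
$$f_b(y)=\sum_l\beta_l\int_{B_\Omega}e^{i\omega\cdot(y-y_l)}d\varpi$$
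interpolates $b$, and $\|f_b\|\le(\beta^*G\beta)^{1/2}\le\sqrt2\|b\|_2$.

Finally, the density of $\varpi$ is at most $(2\pi)^{-k}|B_r|$, and $(2\pi)^{-k}|B_r||B_\Omega|\le(5e/2)^k\le7^k$. ∎

**Lemma 3.3.** *Let $\chi_\tau(y)=\operatorname{sinc}(\tau|y|/k)^k$ and $H\in\mathcal B_\tau$. Then $H\chi_\tau\in\mathcal A_{2\tau}$, and*
$$\|H\chi_\tau\|\le4^k\sup|H|,\qquad\Big|\int H\chi_\tau\,d\nu\Big|\le4^k\sup|H|\,\|\nu\|_{2,2\tau}.$$

*Proof.* By Lemma 7.1, $H\chi_\tau\in\mathcal B_{2\tau}$ and $\int\chi_\tau^2\le2|B_{k/\tau}|$. Thus $H\chi_\tau(y)=\int_{B_{2\tau}}e^{i\omega\cdot y}\varphi(\omega)d\omega$, and Plancherel's theorem gives
$$|B_{2\tau}|\,\|\varphi\|_2^2\le2(2\pi)^{-k}|B_{2\tau}||B_{k/\tau}|\sup|H|^2\le2(2e)^k\sup|H|^2\le16^k\sup|H|^2 .$$
Both claims follow from the Cauchy–Schwarz inequality. ∎

The next lemma bounds a quantity of the type introduced by Wigner and Yanase [18]. Its constant does not depend on the number of matrices.

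**Lemma 3.4.** *Let $K\succeq0$, and let $X_1,\dots,X_k$ be Hermitian matrices with $\sum_\alpha X_\alpha KX_\alpha\preceq\gamma K$. For $0<\theta\le\frac12$,*
$$\sum_\alpha\|X_\alpha K^\theta-K^\theta X_\alpha\|_F^2\le8\theta^2\gamma\operatorname{Tr}K^{2\theta}.$$

*Proof.* Work in an orthonormal eigenbasis of $K$ with eigenvalues $\lambda_p$, and put $x_{pq}=\sum_\alpha|(X_\alpha)_{pq}|^2$. The hypothesis gives $\sum_qx_{pq}\lambda_q\le\gamma\lambda_p$. In particular, $x_{pq}=0$ if $\lambda_p=0<\lambda_q$.

For $r\ge1$, concavity gives $r^\theta-1\le2\theta(\sqrt r-1)\le2\theta\sqrt r$. The left side is therefore
$$2\sum_{\lambda_q>\lambda_p>0}x_{pq}\lambda_p^{2\theta}\big((\lambda_q/\lambda_p)^\theta-1\big)^2\le8\theta^2\sum_{\lambda_p>0}\lambda_p^{2\theta}\sum_qx_{pq}\frac{\lambda_q}{\lambda_p}\le8\theta^2\gamma\operatorname{Tr}K^{2\theta}.\qquad∎$$

The cutoff in Lemma 3.3 costs $4^k$. If we may choose its center, this cost can be made independent of $k$.

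**Lemma 3.5.** *Let $\mathcal Y\subset\mathbb R^k$ have $N\ge2$ points, and let $q:\mathcal Y\to[0,1]$ have maximum $1$. There are $y_0\in\mathcal Y$ and $F\in\mathcal A_6$ with $\|F\|\le\exp(C\log^8N)$ such that*
$$q(y_0)|F(y_0)|=1,\qquad q(y)|F(y)|\le\min\{1,3/|y-y_0|\}\quad(y\in\mathcal Y).$$

*Proof.* Put $\ell=\lceil\log_2(2N)\rceil$, $\Delta=2\ell^2$, $T=2e\ell^2\Delta$ and $D=\lceil2T^2+2\rceil$. We build $F$ as a product. To *multiply by $f$* means to include the factor $f$ and replace $q$ by $q|f|$.

**Step 1.** Let $q(y_*)=1$. For every $y'\in\mathcal Y$ with $|y'-y_*|\ge N$, multiply by
$$\cos\frac{\pi(y-y_*)\cdot(y'-y_*)}{2|y'-y_*|^2}.$$
These factors have norm $1$ and total bandwidth at most $\pi/2$. They keep $q(y_*)=1$ and vanish at the respective points $y'$. After discarding points of weight zero, $\mathcal Y$ has diameter less than $2N$.

**Step 2.** Start with $\mathcal S=\mathcal Y$. Suppose that $\mathcal S$ contains points $y',y''$ with $|y'-y''|>T$, both of weight at least $e^{-\Delta}\max_{\mathcal S}q$. Let $u$ be the unit vector along $y'-y''$.

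The slabs $|u\cdot(y-y')|<T/2$ and $|u\cdot(y-y'')|<T/2$ are disjoint. We may assume that the first contains at most half of $\mathcal S$. Replace $\mathcal S$ by its part in that slab, and multiply by
$$\operatorname{sinc}\big(2e\,u\cdot(y-y')/T\big)^{\ell\Delta}.$$
This factor has norm $1$ and bandwidth $1/\ell$. It equals $1$ at $y'$ and is at most $e^{-\ell\Delta}$ outside the slab.

Repeat while possible. There are at most $\ell-1$ rounds. At the end, $\max_{\mathcal S}q\ge e^{-(\ell-1)\Delta}$, while $q\le e^{-\ell\Delta}$ outside $\mathcal S$. Multiply by a constant, at most $e^{\ell\Delta}$, to restore $\max q=1$. Now $q\le e^{-\Delta}$ outside a set $\mathcal S^*$ of diameter at most $T$.

**Step 3.** We perform further rounds. Each keeps $\max q=1$, at least halves $Z=\sum q^2\in[1,N]$, and increases each weight by a factor of at most $2N$. There can be at most $\ell-1$ such rounds, so throughout we have $q\le(2N)^{-2}$ outside $\mathcal S^*$.

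At the start of a round, let $q(y_0)=1$. Then $y_0\in\mathcal S^*$, and
$$\sum_yq(y)^2|y-y_0|^2\le(T^2+1)Z. \tag{3.2}$$
Choose orthonormal vectors $u_1,u_2,\dots$ as follows. Let $E$ be the span of those already chosen, and let $P_E$ denote orthogonal projection onto $E$. If
$$q(y)\,|P_{E^\perp}(y-y_0)|\le2\qquad\text{for all }y\in\mathcal Y, \tag{3.3}$$
go to Step 4. Otherwise take the next vector along $P_{E^\perp}(y-y_0)$ for a point $y$ that violates (3.3).

Suppose that $D$ vectors are obtained. By (3.2) and Bessel's inequality, one of them, $u$, satisfies $\sum_yq(y)^2(u\cdot(y-y_0))^2\le Z/2$. By construction, $q(y)|u\cdot(y-y_0)|>2$ for some $y$. Multiply by
$$2N\sin\big(u\cdot(y-y_0)/(2N)\big).$$
On $\mathcal Y$ its modulus lies between $\frac12|u\cdot(y-y_0)|$ and $|u\cdot(y-y_0)|\le2N$. The new maximum is at least $1$, and dividing by it completes the round. The factor has norm at most $2N$ and bandwidth $1/(2N)$.

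**Step 4.** Now (3.3) holds with $\dim E<D$. If $E\ne\{0\}$, multiply by $\operatorname{sinc}(|\xi|)\chi_1(\xi)$, where $\xi=P_E(y-y_0)$ and $\chi_1$ is the cutoff of Lemma 3.3 in the space $E$. This factor has bandwidth $2$ and norm at most $4^D$. It equals $1$ at $y_0$ and is bounded by $\min\{1,1/|\xi|\}$. Together with (3.3), this gives the required inequalities.

The total bandwidth is less than $6$. The total norm is at most $e^{\ell\Delta}(2N)^\ell4^D\le e^{C\ell^8}$. ∎

**Lemma 3.6.** *Let $b\mapsto f_b\in\mathcal A_\Omega$ be an interpolation map of norm $\Gamma$ for a set $\mathcal Y$ of $N$ points. Let $z$ be at distance $r>0$ from $\mathcal Y$, and let $\Omega'>0$. There is an interpolation map $b\mapsto g_b\in\mathcal A_{\Omega+\Omega'}$ of norm at most*
$$C\,\Gamma\big/\min\big\{1,\ \Omega'r/\sqrt{\min\{k,N\}}\big\}$$
*such that every $g_b$ vanishes at $z$ and at all common zeros of the functions $f_b$.*

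*Proof.* The vectors $y_j-z$ span a space of dimension $k'\le\min\{k,N\}$. Let $\omega$ be uniform on the centered cube of half-side $\Omega'/\sqrt{k'}$ in that space. Put $h_\omega(y)=e^{i\omega\cdot(y-z)}-1$. By Lemma 7.1(i),
$$w_j:=\mathbb E|h_\omega(y_j)|^2=2-2\prod_{\alpha}\operatorname{sinc}\frac{\Omega'(y_j-z)_\alpha}{\sqrt{k'}}\ge c\min\{1,\Omega'^2r^2/k'\}.$$
Set $b^\omega_j=b_j\overline{h_\omega(y_j)}/w_j$ and $g_b=\mathbb E[h_\omega f_{b^\omega}]$. Then $g_b$ has the stated values and zeros, and
$$\|g_b\|\le2\Gamma\,\mathbb E\|b^\omega\|_2\le2\Gamma\Big(\sum_j|b_j|^2/w_j\Big)^{1/2}.\qquad∎$$

### 3.2 Main results on the interpolation theory

The next proposition is the central step. We form a kernel matrix $K$ from polynomials evaluated at the sources. A small power $K^\theta$ almost commutes with the coordinates, so separation forces it to be almost diagonal. Since $K$ has only $N$ eigenvalues, there is a scale at which the columns of $K^\theta$ come from polynomials of controlled degree and size. The general idea of concentrating a distribution by polynomial reweighting appears, for example, in [19].

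**Proposition 3.1.** *Let $\mathcal Y\subset\mathbb R^k$ be $1$-separated, with $N\ge2$ points and $0\in\mathcal Y$. Let $\nu=\sum_{y\in\mathcal Y}a_y\delta_y$ with $|a_0|=\max|a_y|=1$. For every $s\ge1$ there is $H\in\mathcal B_{Cs}$ such that*
$$\sup|H|\le\exp\big(CN^{1/(3s)}\log N\big),\qquad\Big|\int H\,d\nu\Big|\ge1 .$$

*Proof.* Put $b(y)=|a_y|/\|a\|_1$, so that $\sum b=1$ and $b(0)\ge1/N$. Let
$$I=\Big\lceil\frac{\log N}{9s}\Big\rceil,\qquad h=\Big\lceil1+\frac{\log N}I\Big\rceil .$$
Then $2\le h\le\min\{11s,C\log N\}$ and $16^I\le16N^{1/(3s)}$.

**Step 1. The kernels.** For $R\in\{I,8I,\dots,8^II\}$ define
$$\theta_R=\frac1{64R},\qquad m_R=512hR,\qquad w_R(y)=\operatorname{sinc}(|y|/R)^{20m_R}.$$
For $y\in\mathcal Y$, let $v_R(y)=\sqrt{b(y)}\,w_R(y)$ if $|y|\le R$, and $v_R(y)=0$ otherwise. Define matrices indexed by $\mathcal Y$ by
$$K_R^{(j)}(y,y')=v_R(y)v_R(y')\Big(\frac{y\cdot y'}{4R^2}\Big)^j,\qquad K_R=\sum_{j\ge0}K_R^{(j)} .$$
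Each $K_R^{(j)}$ is positive semidefinite with trace at most $4^{-j}$. Hence $\operatorname{Tr}K_R\le\frac43$. Also $K_R(0,0)=b(0)\ge1/N$. Therefore
$$\frac1N\le Z_R:=\operatorname{Tr}K_R^{2\theta_R}\le2N. \tag{3.4}$$

**Step 2. Comparison of scales.** By Lemma 7.1(ii), $v_R=Dv_{8R}$ for a diagonal matrix $0\preceq D\preceq1$. Thus $K_R^{(j)}=64^jDK_{8R}^{(j)}D$. Split the series for $K_R$ at any $j\ge0$. Weyl's inequality gives, for the decreasingly ordered eigenvalues,
$$\lambda_p(K_R)\le64^j\lambda_p(K_{8R})+\tfrac43\,4^{-j}.$$
If $0<\lambda_p(K_{8R})\le1$, take the largest $j$ with $256^j\lambda_p(K_{8R})\le1$. This yields
$$\lambda_p(K_R)\le7\lambda_p(K_{8R})^{1/4},$$
and the same bound is immediate in the remaining cases. Since $\theta_R/4=2\theta_{8R}$, we obtain $\operatorname{Tr}K_R^{\theta_R}\le2Z_{8R}$.

By (3.4), some $R\le8^{I-1}I$ in our list satisfies
$$Z_{8R}\le(2N^2)^{1/I}Z_R\le2e^{2h-2}Z_R.$$
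Fix this $R$ and drop the subscripts. We have shown that
$$\operatorname{Tr}K^\theta\le e^{2h}Z. \tag{3.5}$$
Moreover $\theta m=8h$, and $512\log N\le m\le512h\,16^I$.

**Step 3. The matrix $K^\theta$ is almost diagonal.** Let $X_\alpha$ be the diagonal matrix of the $\alpha$-th coordinates. Then
$$\sum_\alpha X_\alpha KX_\alpha=4R^2(K-vv^T)\preceq4R^2K.$$
Separation and Lemma 3.4 give
$$\sum_{y\ne y'}K^\theta(y,y')^2\le\sum_{y,y'}|y-y'|^2K^\theta(y,y')^2\le32\theta^2R^2Z=\frac Z{128}, \tag{3.6}$$
whereas $\|K^\theta\|_F^2=Z$.

**Step 4. Truncation.** Let $S$ be the function of $K$ that equals $\lambda^{\theta-1}$ at eigenvalues $\lambda\ge e^{-m}$ and $0$ at the others. Then $\|S\|_2\le e^m$. By (3.5),
$$\|K^\theta-KS\|_F^2\le e^{-\theta m}\operatorname{Tr}K^\theta\le e^{-6h}Z\le e^{-12}Z .$$
Put $\Psi=\sum_{j<m}K^{(j)}S$. Then $\|KS-\Psi\|_F\le\frac43(e/4)^m\le10^{-3}\sqrt Z$. Hence $\|K^\theta-\Psi\|_F\le0.01\sqrt Z$, and (3.6) gives
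$$\sum_z\Psi(z,z)^2\ge0.9Z,\qquad\sum_{y\ne z}\Psi(y,z)^2\le0.01Z. \tag{3.7}$$

**Step 5. The test function.** For $z\in\mathcal Y$ define the real polynomial
$$P_z(y)=\sum_{j<m}\sum_{y'\in\mathcal Y}\Big(\frac{y\cdot y'}{4R^2}\Big)^jv(y')S(y',z),$$
and put $G_z=wP_z$. Since $\|v\|_2\le1$ and $v$ is supported in $B_R$,
$$|P_z(y)|\le2e^m\max\{1,|y|/R\}^m.$$
So $|G_z|\le2e^m$ on $B_R$. Outside $B_R$, Lemma 7.1(i) gives $|G_z|\le2e^m(\sin1)^{19m}\le2e^{-2m}$. By Lemma 7.1(iii), $G_z\in\mathcal B_{20m/R}\subset\mathcal B_{Cs}$.

For $y\in\mathcal Y\cap B_R$ we have $\sqrt{b(y)}\,G_z(y)=\Psi(y,z)$, and the other rows of $\Psi$ vanish. By (3.7) and (3.4),
$$\sum_z\Big(b(z)G_z(z)^2-\sum_{y\ne z}b(y)G_z(y)^2\Big)\ge0.89Z-4Ne^{-4m}\ge\frac1{2N}.$$
For some $z$, the term in parentheses is at least $1/(2N^2)$. Since $\|a\|_1\ge1$, the function $H=2N^2G_z^2$ satisfies $|\int H\,d\nu|\ge1$. Finally, $\sup|H|\le e^{3m}$ and $m\le CN^{1/(3s)}\log N$. ∎

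We now pass from the bounded function $H$ to a function in $\mathcal A_\Omega$.

**Theorem 3.1.** *Let $\nu=\sum a_y\delta_y$ be supported on a $1$-separated set $\mathcal Y\subset\mathbb R^k$ of $N\ge2$ points. If $s\ge1$ and $\Omega\ge Cs$, then*
$$\max|a_y|\le\exp\big(C(k+N^{1/s}\log N)\big)\,\|\nu\|_{2,\Omega}, \tag{3.8}$$
$$\max|a_y|\le\exp\big(CN^{1/s}\log^9N\big)\,\|\nu\|_\Omega . \tag{3.9}$$

*Proof.* Normalize so that $\max|a_y|=1$.

**Step 1.** Translate a largest atom to the origin, and apply Proposition 3.1 to $\chi_{\Omega/2}\nu$. The resulting $H$ lies in $\mathcal B_{\Omega/2}$, so Lemma 3.3 gives (3.8).

**Step 2.** For (3.9), we may restrict to the span of $\mathcal Y$ and so assume $k\le N$. We may also assume $s\le N$. Let $\tau=Cs\ge1$ and $\Lambda=CN^{1/(3s)}\log N$ be the bandwidth and exponent in Proposition 3.1. Put
$$p=\lceil\Lambda+\log4N\rceil,\qquad\lambda=3e^2\tau/p.$$
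Apply Lemma 3.5 to the set $\lambda\mathcal Y$ with weights $|a_y|^{1/p}$, and let $\nu'=F(\lambda\,\cdot)^p\nu$. The multiplier lies in $\mathcal A_{18e^2\tau}$ and has norm at most $\exp(Cp\log^8N)$.

Translate the center given by the lemma to the origin. The amplitudes of $\nu'$ then satisfy
$$|a'_0|=1,\qquad|a'_y|\,|y|^j\le(3/\lambda)^j\le p^j\qquad(0\le j\le p). \tag{3.10}$$

**Step 3.** Take $H$ from Proposition 3.1 for $\nu'$. Let $Q$ be its Taylor polynomial of degree $p-1$ at the origin. By Bernstein's inequality and (3.10),
$$\int|H-Q|\,d|\nu'|\le Ne^\Lambda\frac{(3\tau/\lambda)^p}{p!}\le Ne^{\Lambda-p}\le\frac14 .$$
Bernstein's inequality also bounds the sum of the moduli of the coefficients of $Q$ by $A:=e^{\Lambda+1}(N\tau)^p$.

**Step 4.** Let $\eta=(4ANp^{p+1})^{-1}$. Obtain $\tilde Q$ from $Q$ by replacing each coordinate $t$ by $\sin(\eta t)/\eta$. A monomial of degree $j<p$ changes by at most $p\eta|y|^{j+1}$. So (3.10) gives $\int|Q-\tilde Q|\,d|\nu'|\le\frac14$.

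Moreover $\tilde Q\in\mathcal A_1$, and $\|\tilde Q\|\le A\eta^{-p}\le\exp(Cp^2\log N)$. By (3.1),
$$\frac12\le\Big|\int\tilde Q\,d\nu'\Big|\le\exp\big(Cp^2\log N+Cp\log^8N\big)\,\|\nu\|_{18e^2\tau+1}.$$
Since $p\le CN^{1/(3s)}\log N$, this proves (3.9). ∎

**Corollary 3.1.** *Let $\mathcal Y$ be $d$-separated with $N\ge2$ points.*

*(a) If $s\ge1$ and $\Omega d\ge Cs$, then*
$$\log\Gamma(\mathcal Y,\Omega)\le C\min\{k+N^{1/s}\log N,\ N^{1/s}\log^9N\}.$$

*(b) For every $\Omega>0$, $\ \Gamma(\mathcal Y,\Omega)\le\big(C/\min\{1,\Omega d\}\big)^{N-1}$.*

*Proof.* Rescale so that $d=1$. Suppose that $\max|a_y|\le A\|\nu\|_\Omega$ for all $\nu$ on $\mathcal Y$. The Hahn–Banach and Riesz theorems then give $f_j\in\mathcal A_\Omega$ with $f_j(y_l)=\delta_{jl}$ and $\|f_j\|\le A$. Hence $\Gamma(\mathcal Y,\Omega)\le A\sqrt N$, and (a) follows from Theorem 3.1.

For (b) we may assume $\Omega\le1$. By (3.9) with $s=2$, we have $\max|a_y|\le e^{CN}\|\nu\|_{C}$. Lemma 3.1, applied on lines through the origin, gives $\|\nu\|_C\le(C/\Omega)^{N-1}\|\nu\|_\Omega$. Since $N\le2(N-1)$, the factor $\sqrt Ne^{CN}$ is absorbed into the base. ∎

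## 4 Proofs of the main results in Section 2

Write $\mathcal Y=\{y_1,\dots,y_n\}$, $x=\Omega d_{\min}$, $\bar x=\min\{1,x\}$ and $\Gamma=\Gamma(\mathcal Y,\Omega/4)$. Fix an interpolation map $b\mapsto f_b\in\mathcal A_{\Omega/4}$ of norm at most $2\Gamma$. Every $\sigma$-admissible measure $\hat\mu$ satisfies $\|\mu-\hat\mu\|_\Omega\le2\sigma$.

### 4.1 Proof of Theorem 2.1

**Step 1.** Let $J=2n-2$ under (2.1), and $J=2n-1$ under (2.2). Fix a large absolute constant $C_1$. We claim that, if the constant in the separation condition is large enough, one of the following holds:

- (A) $\bar x\ge C_1\varepsilon^{1/J}$.
- (B) $x\ge20k$, and hence $\Gamma\le\sqrt2$ by Lemma 3.2.
- (C) $x\ge2$, $\ n\le\varepsilon^{-1/10}$ and $\Gamma\le\varepsilon^{-1/10}$.

Indeed, if $C_1\varepsilon^{1/J}\le1$, then (A) holds. Otherwise $x\ge(C/C_1)\kappa^+$. Let $c_0$ be the constant in Lemma 7.2. If $\kappa^+\ge c_0k$, then (B) holds. If $\kappa^+<c_0k$, then Lemma 7.2 and Corollary 3.1(a), with $s=16\kappa^+$, give (C).

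**Step 2.** We use a dual form of the Hankel rank argument of [4]. Suppose that an admissible $\hat\mu$ has fewer than $n$ supports. Then there is a unit vector $b\in\mathbb C^n$ such that $f_b$ vanishes on all of them. Let $b_j^*=\overline{a_jb_j}/|a_j|$. By (3.1),
$$m_{\min}\le\sum_j|a_j||b_j|^2=\int f_bf_{b^*}\,d(\mu-\hat\mu)\le8\Gamma^2\sigma. \tag{4.1}$$
Thus $8\varepsilon\Gamma^2\ge1$. This is false in cases (B) and (C), because $L\ge C_0$. It is also false in case (A), where Corollary 3.1(b) gives $\varepsilon\Gamma^2\le(C/C_1)^{2n-2}$. ∎

### 4.2 Proof of Proposition 2.1

**Step 1.** Suppose that $\kappa<4$. We use the classical finite-difference example. For $J=2n-2$ and $t=\varepsilon^{1/J}/\Omega$, let
$$\nu=m_{\min}\sum_{j=0}^J(-1)^j\binom Jj\,\delta_{(j-J/2)te_1}. \tag{4.2}$$
Then $|\mathcal F\nu(\omega)|=m_{\min}|2\sin(t\omega_1/2)|^J<\sigma$ on $B_\Omega$. Take $\mu$ and $\hat\mu$ to be the positive and negative parts of $\nu$. They have the required properties, with $d_{\min}=2t$.

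**Step 2.** Suppose that $\kappa\ge4$. We use moment matching by a dimension count, in the spirit of [16]. Put $r=\lfloor(\kappa-1)/3\rfloor$ and $R=n^{1/r}$. Then
$$\kappa/8\le r\le\min\{k,\log n\},\qquad R\ge\rho^3\ge8.$$
The function $r\mapsto rn^{1/r}$ decreases on $[1,\log n]$, and $R/\log R\ge\sqrt R\ge\rho$. Hence
$$n\ge rR=\frac{R}{\log R}\log n\ge L+2\log n. \tag{4.3}$$

A maximal $1$-separated subset of the ball of radius $R$ in $\mathbb R^r$ has at least $R^r=n$ points. Choose $n$ of them, dilate by $t=e^{-9}r/\Omega$, and call the result $\mathcal Y\subset\mathbb R^k$. By (4.3), $\mathcal Y$ lies in $B_{(n-1)\pi/(2\Omega)}$.

**Step 3.** Let $J=\lceil rR/6\rceil$. The polynomials in $r$ variables of degree less than $J$ form a space of dimension
$$\binom{J-1+r}{r}\le\big(e(1+R/6)\big)^r<n .$$
So a nonzero real measure $\nu$ on $\mathcal Y$ annihilates all of them. Normalize it so that its atom of largest modulus, at $y_0$, has mass $1$. Taylor's formula and (4.3) give
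$$\|\nu\|_\Omega\le n\frac{(\Omega tR)^J}{J!}\le n\Big(\frac{6e\Omega t}{r}\Big)^J\le ne^{-6J}\le ne^{-rR}<\varepsilon .$$
Set $\hat\mu=2m_{\min}\sum_{y\in\mathcal Y\setminus\{y_0\}}\delta_y$ and $\mu=\hat\mu+m_{\min}\nu$. Both measures are positive. The measure $\mu$ has $n$ supports, smallest amplitude $m_{\min}$, and separation at least $t\ge c\kappa/\Omega$. ∎

### 4.3 Proof of Theorem 2.2

Let $\hat\mu$ be admissible with $n$ supports. Put
$$\phi(r)=\min\Big\{1,\frac{\Omega r}{\sqrt{\min\{k,n\}}}\Big\},\qquad\Gamma'=\max_i\Gamma(\mathcal Y\setminus\{y_i\},\Omega/4)\le\Gamma.$$

**Step 1.** Let $z\notin\mathcal Y$ be a support of $\hat\mu$. Choose a unit vector $b$ such that $f_b$ vanishes on the other $n-1$ supports. Lemma 3.6, with $\Omega'=\Omega/4$, gives an interpolant of $b^*$ that vanishes at $z$. Using it in (4.1) in place of $f_{b^*}$, we obtain
$$\phi\big(\operatorname{dist}(z,\mathcal Y)\big)\le C\varepsilon\Gamma^2. \tag{4.4}$$
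This is trivial if $z\in\mathcal Y$.

**Step 2.** Suppose that two supports $z_1,z_2$ of $\hat\mu$ are at distance less than $d_{\min}/2$ from the same $y_i$. Both are then farther than $d_{\min}/2$ from $\mathcal Y\setminus\{y_i\}$.

Choose a unit vector $b$ with $b_i=0$ such that $f_b$ vanishes on the remaining $n-2$ supports. Applying Lemma 3.6 twice gives $g\in\mathcal A_{3\Omega/4}$ that interpolates $b^*$ on $\mathcal Y\setminus\{y_i\}$ and vanishes at $z_1$ and $z_2$. Its value at $y_i$ is irrelevant, because $f_b(y_i)=0$. As in (4.1),
$$\phi(d_{\min}/2)^2\le C\varepsilon\Gamma\Gamma'. \tag{4.5}$$

**Step 3.** With the constants of (4.4) and (4.5), we claim that
$$C\varepsilon\Gamma^2<\phi(d_{\min}/2),\qquad C\varepsilon\Gamma\Gamma'<\phi(d_{\min}/2)^2. \tag{4.6}$$
Consider the three cases of Section 4.1 with $J=2n-1$. In case (B) we have $\phi(d_{\min}/2)=1$, and in case (C) we have $\phi(d_{\min}/2)\ge\varepsilon^{1/20}$. In both, (4.6) follows from $L\ge C_0$.

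In case (A), $\phi(d_{\min}/2)\ge\bar x/(2\sqrt n)$. Corollary 3.1(b), together with $\Gamma'=1$ when $n=2$, gives
$$\varepsilon\Gamma^2\le(C/C_1)^{2n-2}\,\bar x,\qquad\varepsilon\Gamma\Gamma'\le(C/C_1)^{2n-3}\,\bar x^2 .$$
Thus (4.6) holds for all $n\ge2$ once $C_1$ is large.

**Step 4.** By (4.4) and (4.6), every support of $\hat\mu$ is at distance less than $d_{\min}/2$ from some $y_j$. By (4.5) and (4.6), no two supports share the same $y_j$. The correspondence is therefore a bijection.

The right side of (4.4) is less than $1$, so $|\hat y_j-y_j|\le C\sqrt n\,\varepsilon\Gamma^2/\Omega$. Corollary 3.1(b) now gives (2.3). ∎

### 4.4 Proof of Proposition 2.2

If $\kappa<4$, use (4.2) with $J=2n-1$. The positive and negative parts have $n$ supports each and interlace at distance $d_{\min}/2$.

If $\kappa\ge4$, use the measures from Step 3 of Section 4.2. Add to $\hat\mu$ a small positive atom at the midpoint of a closest pair in $\mathcal Y$. This point is at distance at least $d_{\min}/2$ from all of $\mathcal Y$. The strict inequality $\|\mu-\hat\mu\|_\Omega<\sigma$ persists if the atom is small enough. ∎

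## 5 A randomized singular-value-thresholding algorithm and phase transition

Thresholding the singular values of a Hankel matrix was analyzed in [4], and randomized Hankel matrices were proposed in [9]. We show that this approach attains the limit in (1.3).

**Algorithm.** Draw $\omega_1,\dots,\omega_M$ independently and uniformly from $B_{\Omega/2}$. Form
$$\mathbf H=\frac1M\big(\mathbf Y(\omega_p+\omega_q)\big)_{p,q=1}^M,$$
and return the number of singular values of $\mathbf H$ that exceed $\sigma$.

**Theorem 5.1.** *Let $k\le n$ and $L\ge C_0k$, and assume (2.1) with a sufficiently large absolute constant. Let $0<\delta<1$ and $M\ge2n\varepsilon^{-1}\log(n/\delta)$. With probability at least $1-\delta$, the algorithm returns $n$ for every noise allowed in (1.1).*

*Proof.* **Step 1.** Let $V=M^{-1/2}(e^{i\omega_p\cdot y_j})$ and $G=\mathbb E\,V^*V$. We claim that $G\succeq4\varepsilon$. Equivalently, $\|\nu\|_{2,\Omega/2}^2\ge4\varepsilon\|b\|_2^2$ for every $\nu=\sum b_j\delta_{y_j}$. We again use the cases of Section 4.1.

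In case (A), (3.1) gives $\|b\|_2\le\Gamma\|\nu\|_{\Omega/2}$. Corollary 3.1(b), Lemma 7.3 and $k\le n$ then give
$$\|b\|_2^2\le(C/\bar x)^{2n-2}\|\nu\|_{2,\Omega/2}^2,$$
which suffices. In case (B), use Lemma 3.2 and $L\ge C_0k$. In case (C), (3.8) and the last assertion of Lemma 7.2 give $\|b\|_2^2\le\varepsilon^{-3/10}\|\nu\|_{2,\Omega/2}^2$.

**Step 2.** The matrix Chernoff inequality [20] states the following. If a sum of independent positive semidefinite $n\times n$ matrices, each of norm at most $\beta$, has mean $G$, then its least eigenvalue is below $\lambda_{\min}(G)/2$ with probability at most $ne^{-\lambda_{\min}(G)/(8\beta)}$. Here $\beta=n/M$, so $V^*V\succeq2\varepsilon$ with probability at least $1-\delta$.

Now $\mathbf H=V\operatorname{diag}(a)V^T+\mathbf E$ with $\|\mathbf E\|_2<\sigma$. The first term has rank $n$, and its $n$-th singular value is at least $2\varepsilon m_{\min}=2\sigma$. Weyl's inequality finishes the proof. ∎

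The size of $\mathbf H$ is polynomial in $n$ and the SNR. We do not claim that it is minimal.

### 5.1 Phase transition

Under (H), the estimate (1.3) describes three regimes. Here $\asymp$ means equality up to absolute constants.

| Range | $\Omega\,\mathcal D_{num}$ |
|---|---|
| $L\ge n$ | $\asymp\mathrm{SNR}^{-1/(2n-2)}$ |
| $L=n^{1/s}\ge\log^2n$, with $s\ge1$ | $\asymp\min\{k,s\}$ |
| $L\le\log n$ and $k\le\log n$ | $\asymp k$ |

In the first regime, success and failure are separated by two lines of slope $2n-2$ in the $(\log\mathrm{SRF},\log\mathrm{SNR})$ plane. The gap between them in $\log\mathrm{SRF}$ is bounded independently of $n$ and $k$. For support recovery the slope is $2n-1$.

In the other two regimes, collinear sources are far from the worst case when $\kappa$ is large. The hardest configurations fill a ball of dimension comparable to $\kappa$. In particular, as $n$ and $k$ tend to infinity subject to (H), the resolution limit stays within a constant factor of its one-dimensional value exactly when $\log L\ge c\log n$ for some fixed $c>0$.

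## 6 Conclusion

Under (H), the resolution limits for number detection and support recovery are the one-dimensional limits multiplied by $\kappa$, up to absolute constants.

Three questions remain. First, when $k>\log n$ and $C_0\le L<C_0\min\{k,\log^{10}n\}$, we only place the factor between $c\kappa$ and $Ck$. Second, our constants are large and not optimized, so the explicit bounds in [7, 8, 9] remain numerically better for small $n$ and $k$. Third, Theorem 2.2 is a statement about all admissible measures and does not provide an efficient method for finding one.

## 7 Appendix

**Lemma 7.1.**

*(i) For $t\ge1$, $|\operatorname{sinc}t|\le\min\{\sin1,1/t\}$. For all real $t$, $|\operatorname{sinc}t|\le\exp(-\min\{1,t^2\}/6)$.*

*(ii) For $0\le t\le1$, $0<\operatorname{sinc}t\le\operatorname{sinc}(t/8)^8$.*

*(iii) The function $y\mapsto\operatorname{sinc}|y|$ belongs to $\mathcal B_1$.*

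*Proof.* (i) The function $\operatorname{sinc}$ decreases on $[0,\pi]$ and is bounded in modulus by $1/\pi$ beyond it. Its product formula gives $\operatorname{sinc}t\le e^{-t^2/6}$ on $[0,1]$.

(ii) We have $\operatorname{sinc}t=\operatorname{sinc}(t/2)\cos(t/2)\le\operatorname{sinc}(t/2)^2$. Apply this three times.

(iii) Since $\operatorname{sinc}$ is even, $\operatorname{sinc}\sqrt{\zeta\cdot\zeta}$ is entire. We have $|\operatorname{sinc}u|\le e^{|\operatorname{Im}u|}$ for $u\in\mathbb C$, and
$$2\big(\operatorname{Im}\sqrt{\zeta\cdot\zeta}\big)^2=|\zeta\cdot\zeta|-\operatorname{Re}(\zeta\cdot\zeta)\le2|\operatorname{Im}\zeta|^2.\qquad∎$$

**Lemma 7.2.** *Let $C'\ge1$ be given. There is $c_0\in(0,1)$ such that the following holds for all sufficiently large $C_0$. If $L\ge C_0$ and $\kappa^+<c_0k$, then $n\le e^{L/10}$, and $s=16\kappa^+$ satisfies*
$$C'\min\{k+n^{1/s}\log n,\ n^{1/s}\log^9n\}\le L/10 .$$
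*If also $L\ge C_0k$, this bound holds for the first term of the minimum.*

*Proof.* The assumption implies that (H) holds and that $\kappa^+=1+\log n/\log\rho$. Hence $n^{1/s}\le\rho^{1/16}$.

If $k\le\log n$, then $\rho>e^{1/c_0}$, so $L>(e^{1/c_0}-2)\log n$. If $k>\log n$, we use (H). In either case, for any prescribed $A$, small $c_0$ and large $C_0$ ensure that
$$L\ge A\log n,\qquad L\ge A\min\{k,\log^{10}n\}.$$
If $L\ge Ak$, then
$$k+\rho^{1/16}\log n\le L\Big(\frac1A+\frac{\rho^{1/16}}{\rho-2}\Big),\qquad\text{with }\rho\ge A+2.$$
If $L\ge A\log^{10}n$, then $\rho^{1/16}\log^9n\le(4L)^{1/16}L^{9/10}$. Each bound is at most $L/(10C')$ when $A$ and $C_0$ are large. ∎

**Lemma 7.3.** *If $\nu$ has at most $n$ supports in $\mathbb R^k$, then $\|\nu\|_\Omega^2\le2^{k+1}C^{n-1}\|\nu\|_{2,\Omega}^2$.*

*Proof.* Let $|\mathcal F\nu|$ attain its maximum over $B_\Omega$ at $\omega_0$. Consider a segment from $\omega_0$ to the boundary, of length $l$. By Lemma 3.1, $|\mathcal F\nu|\ge C^{-(n-1)}\|\nu\|_\Omega$ on this segment, except on a set of length at most $l/4$. So the bound holds on a subset of length at least $l/4$ of the outer half of the segment. Integrating in polar coordinates about $\omega_0$, we see that it holds on at least a fraction $2^{-k-1}$ of the ball. ∎
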